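\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notations}[theorem]{Notations}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\Ho}{H}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\vol}{vol}
\newcommand{\ot}{\otimes}
\newcommand{\wt}{\widetilde}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
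\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title{A Duflo isomorphism for cocommutative Hopf crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fg$ be a finite dimensional complex Lie algebra and let $G$ be a group that acts on $\fg$ by automorphisms and preserves a Hermitian product. Let $E$ be the smash product $U(\fg)\#\C[G]$, or a twist of it by a cocycle. We compute the cup and cap products on the Hochschild cohomology and homology of $U(\fg)$ with coefficients in $E$. They agree with explicit semiclassical products, once symmetrization is corrected on each fixed subalgebra $\fg^g$ by a determinant of Gamma functions. This gives the Hochschild cohomology ring of every cocommutative Hopf algebra over $\C$ with a finite dimensional space of primitive elements and finitely many group-like elements, and it extends the theorems of Duflo and Kontsevich to these algebras. The main step is a Kashiwara--Vergne theorem for pairs of automorphisms.
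\end{abstract}

\subjclass[2020]{primary 16E40; secondary 16T05, 17B35, 17B56}
\keywords{Crossed products, Hochschild cohomology, Duflo isomorphism, Kashiwara--Vergne equations}

\maketitle

\section*{Introduction}

Spectral sequences for the cyclic homology of a smash product $A\#k[G]$ were obtained in \cite{F-T}, \cite{N} and \cite{G-J}, and for the Hochschild homology and cohomology of a Hopf Galois extension in \cite{St}. Carboni, Guccione, Guccione and Valqui \cite{C-G-G-V} constructed small complexes for a very wide class of crossed products $E$ of an algebra $A$. They also described the cup and cap products on these complexes, exactly for scalar cocycles and modulo a filtration in general. Results of this kind express the ring $\HH^*(E)$ in terms of the ring $\Ho^*(A,E)$. They do not say what the latter ring is.

The basic examples are the cocommutative Hopf algebras over $\C$. By the Cartier--Kostant theorem these are the smash products $U(\fg)\#\C[G]$, and the answer was known at the two extremes. When $G$ is trivial, Duflo \cite{D} proved that a corrected symmetrization map $S(\fg)^{\fg}\to U(\fg)^{\fg}$ is multiplicative. Kontsevich \cite{Ko} extended this to all of $\HH^*(U(\fg))$ (see also \cite{P-T}), and the cap product was treated in \cite{C-R}. When $\fg$ is abelian and $G$ is finite, the cup product is described in \cite{S-W}, and the case of Weyl algebras is in \cite{SA}. The parallel question for quotients of smooth varieties is studied in \cite{N-S} and \cite{C-H}. We know of no earlier result for arbitrary $\fg$ and non trivial $G$.

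In this article we settle that case. Let $E:=U(\fg)\#\C[G]$, where $G$ preserves a Hermitian product on $\fg$. For $g\in G$ let $\fg^g$ be the fixed subalgebra and $c_g$ its codimension. The graded space
$$
\bigoplus_{g\in G}\Ho^{*-c_g}\bigl(\fg^g,\,S(\fg^g)\ot\Lambda^{c_g}(\fg/\fg^g)^*\bigr)
$$
has an evident product, given by wedging forms and restricting polynomials. The main result, Theorem~\ref{main}, says that this algebra is isomorphic to $\Ho^*(U(\fg),E)$, compatibly with cap products. On the summand of $g$ the isomorphism is symmetrization preceded by the differential operator with symbol
$$
\prod_{0<s\le 1}\det\nolimits_{\ker(g-e^{2\pi is})}\left(\frac{\Gamma(s)}{\Gamma\bigl(s+\frac{\ad\xi}{2\pi i}\bigr)}\right),\qquad \xi\in\fg^g.
$$
For $g=1$ this is Duflo's function times the exponential of an odd function. For a regular element of a compact maximal torus it is the Weyl denominator. It has the same shape as the Gamma class of an orbifold \cite{I}. When $G$ is finite, taking invariants gives the ring $\HH^*(E)$ and its action on $\HH_*(E)$. Theorem~\ref{cocycle} gives the same result for crossed products with a cocycle.

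Our method does not use a formality theorem. We follow the strategy of Kashiwara and Vergne \cite{K-V}, which consists in straightening the group law by conjugations and controlling the Jacobian. Their equations were solved in \cite{A-M} and \cite{A-T}, and generalized to surfaces of higher genus in \cite{A-K-K-N}. Alekseev, Enriquez and Torossian \cite{A-E-T} obtained a solution from the Knizhnik--Zamolodchikov equation and expressed its Jacobian through Gamma functions. Theorem~\ref{KV} below is a version of this in which the trivial flat bundle on $\C\setminus\{0,1\}$ is replaced by the one with monodromies $g$ and $h$. Its Jacobian is a period determinant of the kind evaluated in \cite{V}, \cite{L-S} and \cite{T}. The formula we need is proved in Appendix~B.

We should state the limits of the result. Unitarity is used in an essential way in Lemma~\ref{trivial}, and we make no claim about other actions. For infinite $G$ we determine the ring $\Ho^*(U(\fg),E)$, and hence the second page of \c{S}tefan's multiplicative spectral sequence \cite{St}, \cite{L-N-Z-Z}, but not the ring $\HH^*(E)$ itself. We do not treat the Gerstenhaber bracket.

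\section{Preliminaries}

All spaces and tensor products are over $\C$. We fix a Lie algebra $\fg$ of dimension $n$ and a group $G$ that acts on $\fg$ by automorphisms and preserves a Hermitian product. Such a product always exists if $G$ is finite. We write $U:=U(\fg)$ and, until Section~\ref{sec cocycle},
$$
E:=U\#\C[G]=\bigoplus_{g\in G}Ug .
$$

\subsection{Hochschild and Lie algebra (co)homology}\label{sub lie}
A $U$-bimodule $M$ is a $\fg$-module via commutators. Antisymmetrization identifies $\Ho^*(U,M)$ and $\Ho_*(U,M)$ with the cohomology of $C^*(\fg,M)=\Lambda\fg^*\ot M$ and the homology of $C_*(\fg,M)=\Lambda\fg\ot M$ \cite[Ch.~XIII]{C-E}. For $M=E$, the cup product is induced by the wedge product and the multiplication of $E$, and the cap product by contraction and the multiplication of $E$. If $G$ is finite, then
\begin{equation}\label{invariants}
\HH^*(E)=\Ho^*(U,E)^G\qquad\text{and}\qquad \HH_*(E)=\Ho_*(U,E)_G,
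\end{equation}
compatibly with both products \cite{St}.

Let $L:=\Lambda^n\fg$. Contraction gives an isomorphism of complexes
\begin{equation}\label{duality}
C^{n-*}(\fg,M\ot L)\simeq C_*(\fg,M),
\end{equation}
with the usual signs, which turns cup products into cap products.

Let $\fa\subseteq\fg$ be a subalgebra of codimension $c$, and let $\nu_{\fa}$ be the line $\Lambda^c(\fg/\fa)^*\subseteq\Lambda\fg^*$. For an $\fa$-module $M$ we set
$$
C(\fa;M):=(\nu_{\fa}\wedge\Lambda\fg^*)\ot M\simeq C^{*-c}(\fa,M\ot\nu_{\fa}).
$$
We will use three facts about these complexes.
\begin{enumerate}
\item The map \eqref{duality} identifies $C(\fa;M\ot L)$ with $C_*(\fa,M)$.
\item An $\fa$-linear map from $M$ to a $\fg$-module $M'$ induces a chain map $C(\fa;M)\to C^*(\fg,M')$. If $M'=U\ot_{U(\fa)}M$, this is a quasi-isomorphism. By (1), this is Shapiro's lemma.
\item If $\fa+\fb\ne\fg$, then $\nu_{\fa}\wedge\nu_{\fb}=0$. Otherwise $\nu_{\fa}\wedge\nu_{\fb}=\nu_{\fa\cap\fb}$, and the wedge product is a chain map $C(\fa;M)\ot C(\fb;M')\to C(\fa\cap\fb;M\ot M')$.
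\end{enumerate}

\subsection{Distributions}
Let $\cG$ be the formal group of $\fg$. Its points in a local Artin algebra with maximal ideal $\fm$ are $\exp(\fm\ot\fg)$. We regard a finite dimensional vector space as a formal manifold by completing it at $0$, and all maps and functions are formal. For a formal manifold $Y$, we let $\Dist(Y)$ denote the continuous dual of its ring of functions. Distributions can be pushed forward and multiplied by functions.

For a subalgebra $\fa$ we have $\Dist(\fa)=S(\fa)$. Multiplication by a power series is the corresponding differential operator with constant coefficients, and push-forward by $\exp$ is the symmetrization map $\sym$. We also have $\Dist(\cG g)=Ug$, where $\cG g\subseteq\cG\rtimes G$. The multiplication of $E$ is push-forward by the group law, and the commutator action of $\fg$ comes from conjugation. Finally, we put
$$
\lambda(X):=\tr(\ad X)\qquad\text{and}\qquad\Delta(\gamma):=\det(\Ad\gamma)
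$$
for $X\in\fg$ and $\gamma\in\cG$. Both are invariant under all automorphisms of $\fg$.

\section{Hochschild homology and cohomology of the smash product}\label{sec additive}

\begin{notations}
For $g\in G$ we use the following notations.
\begin{enumerate}
\item $\fg^g$ is the fixed subalgebra, $\cG^g$ is its formal group, and $\nu_g:=\nu_{\fg^g}$.
\item $N_g:=(1-g)\fg$. This is the orthogonal complement of $\fg^g$. It is a $\fg^g$-module, of dimension $c_g$.
\item $\pi_g\colon\fg\to\fg^g$ is the projection along $N_g$. The same symbol denotes the induced algebra map $S(\fg)\to S(\fg^g)$.
\item $\fg_{g,s}:=\ker(g-e^{2\pi is})$, for $s\in\mathbb R$. This is also a $\fg^g$-module.
\end{enumerate}
\end{notations}

We say that $g$ and $h$ are \emph{transversal} if $\fg^g+\fg^h=\fg$, or equivalently if $N_g\cap N_h=0$.

\begin{lemma}\label{transversal}
If $g$ and $h$ are transversal, then $\fg^{gh}=\fg^g\cap\fg^h$ and $c_{gh}=c_g+c_h$. Moreover, $X\mapsto\bigl((1-g)X,(1-h)X\bigr)$ is a bijection from $N_{gh}$ onto $N_g\oplus N_h$.
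\end{lemma}

\begin{proof}
If $ghX=X$, then $hX-X=g^{-1}X-X$ lies in $N_h\cap N_g=0$. This proves the first assertion. The other two follow by counting dimensions.
\end{proof}

\begin{definition}\label{def P}
Let
$$
P^*:=\bigoplus_{g\in G}C\bigl(\fg^g;S(\fg^g)\bigr)\qquad\text{and}\qquad P_*:=\bigoplus_{g\in G}C_*\bigl(\fg^g,S(\fg^g)\bigr).
$$
Let $\phi\ot p\in P^*$ belong to the summand of $g$, and let $\phi'\ot q\in P^*$ and $\mathbf X\ot q\in P_*$ belong to the summand of $h$. We define elements of the summand of $gh$ by
$$
(\phi\ot p)\bullet(\phi'\ot q):=\phi\wedge\phi'\ot\pi_{gh}(pq)
\quad\text{and}\quad
(\phi\ot p)\bullet(\mathbf X\ot q):=\iota_\phi\mathbf X\ot\pi_{gh}(pq).
$$
\end{definition}

By Lemma~\ref{transversal} and Subsection~\ref{sub lie}, both operations are well defined chain maps, and both vanish unless $g$ and $h$ are transversal. For abelian $\fg$ and finite $G$, the first is the product of \cite{S-W}.

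\begin{definition}
For $g\in G$ and $\xi\in\fg^g$, let
$$
\Gamma_g(\xi):=\prod_{0<s\le1}\det\nolimits_{\fg_{g,s}}\left(\frac{\Gamma\bigl(s+\frac{\ad\xi}{2\pi i}\bigr)}{\Gamma(s)}\right).
$$
This is a $\fg^g$-invariant power series with constant term $1$. We define
$$
D_g\colon S(\fg^g)\to Ug\qquad\text{by}\qquad D_g(p):=\sym\bigl(\Gamma_g^{-1}\cdot p\bigr)\,g .
$$
We let $D\colon P^*\to C^*(\fg,E)$ and $D\colon P_*\to C_*(\fg,E)$ denote the chain maps induced by the $D_g$'s.
\end{definition}

\begin{proposition}\label{additive}
Both maps $D$ are $G$-equivariant quasi-isomorphisms.
\end{proposition}

\begin{proof}
Equivariance is clear. Consider the $\cG$-equivariant map
$$
\cG\times^{\cG^g}\fg^g\to\cG g,\qqu\ [\gamma,\xi]\mapsto\gamma e^\xi g\gamma^{-1}.
$$
Its derivative at the origin is $(X,\xi)\mapsto(1-g)X+\xi$, from $N_g\oplus\fg^g$ to $\fg$. This is bijective, so the map is an isomorphism. Hence $p\mapsto\sym(p)g$ induces an isomorphism $U\ot_{U(\fg^g)}S(\fg^g)\simeq Ug$. Since multiplication by $\Gamma_g^{-1}$ is an automorphism of the $\fg^g$-module $S(\fg^g)$, the result follows from Shapiro's lemma.
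\end{proof}

\section{A Kashiwara--Vergne theorem for pairs of automorphisms}\label{sec KV}

In this section $g$ and $h$ are transversal. We put
$$
W:=\fg^g\oplus\fg^h\qquad\text{and}\qquad Y:=\cG g\times\cG h,
$$
and for $w=(\xi,\eta)\in W$ we write $\zeta:=\pi_{gh}(\xi+\eta)$. The group $\cG$ acts on $Y$ by simultaneous conjugation, and $\cG^{gh}$ acts on $W$ by the adjoint action.

Let $u,v\colon W\to\cG$ be $\cG^{gh}$-equivariant maps with $u(0)=v(0)=1$. We associate with them the maps
$$
\Theta_{u,v}(w):=\bigl(u\,e^\xi g\,u^{-1},\ v\,e^\eta h\,v^{-1}\bigr)
\qquad\text{and}\qquad
\Theta^\sharp_{u,v}[\gamma,w]:=\gamma\,\Theta_{u,v}(w)\,\gamma^{-1},
$$
from $W$ and from $\cG\times^{\cG^{gh}}W$ to $Y$. We write $\Theta_0$ for $\Theta_{1,1}$.

Trivialize the tangent bundle of $Y$ by right translations. For $\Theta=\Theta_{u,v}$, let $\delta_w\colon\fg\oplus W\to\fg\oplus\fg$ be the derivative at the origin of
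$$
(X,\dot w)\mapsto e^X\,\Theta(w+\dot w)\,e^{-X}.
$$
We let $\Jac\Theta(w)$ denote the determinant, in fixed bases, of the restriction of $\delta_w$ to $N_{gh}\oplus W$. At $w=0$ this restriction is block triangular. Its diagonal blocks are the identity of $W$ and the bijection of Lemma~\ref{transversal}. So $\Theta^\sharp_{u,v}$ is an isomorphism, and $\Jac\Theta(0)$ does not depend on $u$ and $v$.

For power series $F_1$ and $F_2$ on $W$, we write $F_1\doteq F_2$ if
$$
F_1=C\,e^{a\lambda(\xi)+a'\lambda(\eta)}F_2,
$$
where $C\ne0$ is a constant, and $a$ and $a'$ are \emph{absolute} constants. This means that $a$ and $a'$ do not depend on $\fg$, $g$ or $h$.

\begin{lemma}\label{Jac0}
$\Jac\Theta_0\doteq\bigl(\Gamma_g(\xi)\,\Gamma_{g^{-1}}(-\xi)\,\Gamma_h(\eta)\,\Gamma_{h^{-1}}(-\eta)\bigr)^{-1}$.
\end{lemma}

\begin{proof}
The first component of $\delta_w(X,\dot w)$ is
$$
(1-e^{\ad\xi}g)X+\frac{e^{\ad\xi}-1}{\ad\xi}\,\dot\xi,
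$$
and the second one is similar. Thus $\delta_w$ is block triangular, and $\Jac\Theta_0$ is a constant times the product of
$$
\det\nolimits_{\fg^g}\Bigl(\frac{e^{\ad\xi}-1}{\ad\xi}\Bigr)\,\det\nolimits_{N_g}\bigl(1-e^{\ad\xi}g\bigr)
$$
and the same expression for $h$ and $\eta$. For $0<s<1$ the reflection formula gives
$$
\frac{e^{2\pi it}-1}{2\pi it}=\frac{e^{\pi it}}{\Gamma(1+t)\Gamma(1-t)}
\qquad\text{and}\qquad
1-e^{2\pi i(s+t)}=\frac{-2\pi i\,e^{\pi i(s+t)}}{\Gamma(s+t)\Gamma(1-s-t)}.
$$
Take $t=\ad\xi/2\pi i$ on each eigenspace of $g$. The factors $e^{\pi it}$ multiply to $e^{\lambda(\xi)/2}$, and the result follows.
\end{proof}

\begin{theorem}\label{KV}
There exist $\cG^{gh}$-equivariant maps $u,v\colon W\to\cG$, with $u(0)=v(0)=1$, such that
\begin{enumerate}
\item $\bigl(u\,e^\xi g\,u^{-1}\bigr)\bigl(v\,e^\eta h\,v^{-1}\bigr)=e^\zeta gh$,
\smallskip
\item $\dfrac{\Jac\Theta_{u,v}}{\Jac\Theta_0}\doteq\dfrac{\Gamma_g(\xi)\,\Gamma_h(\eta)}{\Gamma_{gh}(\zeta)}$,
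\smallskip
\item $\Delta(u)\doteq1$ and $\Delta(v)\doteq1$.
\end{enumerate}
\end{theorem}

\begin{proof}
See Appendix~A.
\end{proof}

\section{The cup and cap products}\label{sec products}

We begin with the argument of \cite{K-V}, in a form that applies to cohomology in every degree. We use the same symbol for a character of a formal group and for its derivative.

\begin{lemma}\label{gauge}
Let $K$ be the formal group of a finite dimensional Lie algebra $\fk$, let $\fl\subseteq\fk$ be a subalgebra, and let $\mu$ and $\chi$ be characters of $K$. Assume that $K$ acts on a formal manifold $Y$ which has a volume form with $k^*\!\vol=\chi(k)\vol$ for all $k\in K$. Let $\kappa\colon Y\to K$ be an $\fl$-equivariant map that sends the origin to $1$. Assume that $F_t(y):=\kappa(y)^t\cdot y$ is an automorphism of $Y$ for all $t\in[0,1]$. Put
$$
F:=F_1,\qquad j:=\frac{F^*\!\vol}{\vol}\cdot\frac{\mu(\kappa)}{\chi(\kappa)}\qquad\text{and}\qquad M:=\Dist(Y)\ot\mu .
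$$
Then the $\fl$-linear operator $m\mapsto F_*(jm)$ acts as the identity on the image of the restriction map $\Ho^*(\fk,M)\to\Ho^*(\fl,M)$.
\end{lemma}

\begin{proof}
Define $j_t$ in the same way as $j$, using $F_t$ and $\kappa^t$, and let $\Phi_t(m):=F_{t*}(j_tm)$. The operators $\Phi_t$ are invertible and $\fl$-linear. They preserve the finite dimensional spaces of distributions of bounded order, on which they depend smoothly on $t$.

Let $(e_i)$ be a basis of $\fk$, and let $v_i$ be the vector field on $Y$ defined by $e_i$. Write $(\log\kappa)\circ F_t^{-1}=\sum A_t^ie_i$. The velocity field of $F_t$ is $\sum A_t^iv_i$, and its divergence is $\sum\bigl(v_i(A_t^i)+\chi(e_i)A_t^i\bigr)$. Therefore
$$
\frac{d}{dt}\log j_t=\sum_i\bigl(v_i(A_t^i)+\mu(e_i)A_t^i\bigr)\circ F_t .
$$
On $\Dist(Y)$ we have
$$
\frac{d}{dt}F_{t*}m=\sum_ie_i\cdot\bigl(A_t^i\,F_{t*}m\bigr)
\qquad\text{and}\qquad
e_i\cdot(fm)=f\,(e_i\cdot m)-v_i(f)\,m .
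$$
Combining these formulas we obtain
$$
\frac{d}{dt}\Phi_t=\Lambda_t\Phi_t,\qquad\text{where }\ \Lambda_t(m):=\sum_iA_t^i\,(e_i\cdot m)
$$
and $e_i$ now acts on $M$.

The operator $\Lambda_t$ is the composite of the $\fk$-linear map
$$
M\to\fk^*\ot M,\qquad m\mapsto\sum e^i\ot e_i\cdot m,
$$
with the $\fl$-linear map $e^i\ot m\mapsto A_t^im$. By Cartan's formula, the first map is null-homotopic on $C^*(\fk,M)$, with homotopy $\sum e^i\ot\iota_{e_i}$. So, if $z$ is the restriction to $\fl$ of a cocycle of $\fk$, then $\Lambda_tz$ is a coboundary, with a primitive that depends smoothly on $t$. Hence
$$
\Phi_1^{-1}z-z=-\int_0^1\Phi_t^{-1}\Lambda_tz\,dt
$$
is a coboundary.
\end{proof}

\begin{corollary}\label{rotation}
For every $a\in\C$, multiplication by $e^{a\lambda}$ is the identity on the cohomology of $C\bigl(\fg^g;S(\fg^g)\bigr)$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{gauge} with $\fk=\fl=\fg^g$, $Y=\fg^g$, $\mu=\nu_g$ and $\kappa(\xi)=e^{-a\xi}$. Then $F_t$ is the identity. For a constant volume form we have $\mu/\chi=\Delta^{-1}$, and so $j=e^{a\lambda}$.
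\end{proof}

\begin{theorem}\label{main}
For all $\alpha,\beta\in\Ho^*(P^*)$ and $\beta'\in\Ho_*(P_*)$,
$$
D(\alpha)\smile D(\beta)=D(\alpha\bullet\beta)\qquad\text{and}\qquad D(\alpha)\smallfrown D(\beta')=D(\alpha\bullet\beta').
$$
Thus $D$ induces a $G$-equivariant isomorphism of graded algebras $\Ho^*(P^*)\simeq\Ho^*(U,E)$, and a compatible isomorphism of modules $\Ho_*(P_*)\simeq\Ho_*(U,E)$.
\end{theorem}

\begin{proof}
By \eqref{duality}, the second formula is the first one with the coefficients of $\beta$ tensored by $L$. We treat both at the same time. Let $\alpha$ and $\beta$ be cocycles in the summands of $g$ and $h$. The forms that occur in $D(\alpha)$ and $D(\beta)$ are divisible by $\nu_g$ and $\nu_h$ respectively. So both sides vanish unless $g$ and $h$ are transversal, which we assume from now on.

Take $u$ and $v$ as in Theorem~\ref{KV}, and let $\Theta:=\Theta_{u,v}$. Let $m\colon Y\to\cG gh$ be the multiplication map. The cocycle
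$$
z:=\bigl(\Gamma_g^{-1}\alpha\bigr)\wedge\bigl(\Gamma_h^{-1}\beta\bigr)
$$
belongs to $C\bigl(\fg^{gh};\Dist(W)\bigr)$. Its image $\Theta_{0*}z\in C^*(\fg,\Dist(Y))$ is the restriction to the diagonal $\fg\subseteq\fg\times\fg$ of the external product of $D(\alpha)$ and $D(\beta)$. Hence
$$
D(\alpha)\smile D(\beta)=m_*\Theta_{0*}z .
$$

We apply Lemma~\ref{gauge} to $K=\cG\times\cG$, acting on $Y$ by conjugation on each factor, with $\fl$ the diagonal. We use the right invariant volume form, so that $\chi(\gamma,\gamma')=\Delta(\gamma)\Delta(\gamma')$. The character $\mu$ is trivial for the cup product, and it is $\mu(\gamma,\gamma')=\Delta(\gamma')$ for the cap product. Define $\kappa$ by
$$
\kappa\bigl(\Theta_0^\sharp[\gamma,w]\bigr):=\bigl(\gamma\,u(w)\,\gamma^{-1},\ \gamma\,v(w)\,\gamma^{-1}\bigr).
$$
Then $F_t\circ\Theta_0^\sharp=\Theta^\sharp_{u^t,v^t}$. So each $F_t$ is an automorphism, $F\circ\Theta_0=\Theta$, and
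$$
\frac{F^*\!\vol}{\vol}\circ\Theta_0=\frac{\Jac\Theta}{\Jac\Theta_0}.
$$
The last series has constant term $1$. By items (2) and (3) of Theorem~\ref{KV}, there are absolute constants $a$ and $a'$ (one pair for the cup product and another for the cap product) such that
$$
j\circ\Theta_0=e^{a\lambda(\xi)+a'\lambda(\eta)}\,\frac{\Gamma_g(\xi)\,\Gamma_h(\eta)}{\Gamma_{gh}(\zeta)} .
$$
Lemma~\ref{gauge} now shows that, in cohomology,
$$
\Theta_{0*}z=F_*\bigl(j\,\Theta_{0*}z\bigr)=\Theta_*\Bigl(\Gamma_{gh}(\zeta)^{-1}\cdot\bigl(e^{a\lambda}\alpha\wedge e^{a'\lambda}\beta\bigr)\Bigr).
$$
By item (1) of Theorem~\ref{KV}, we have $m\circ\Theta(w)=e^\zeta gh$. Push-forward by $w\mapsto\zeta$ sends $p\ot q$ to $\pi_{gh}(pq)$. Consequently
\begin{equation}\label{almost}
D(\alpha)\smile D(\beta)=D\bigl(e^{a\lambda}\alpha\bullet e^{a'\lambda}\beta\bigr).
\end{equation}

For the cup product, Corollary~\ref{rotation} removes both exponentials. For the cap product it removes the first one, and it remains to see that $a'=0$. Since $a'$ is absolute, we can compute it in an example. Let $\fg$ have a basis $X,X'$ with $[X,X']=X'$, and take $g=h=1$ and $\alpha=1$. Then \eqref{almost} says that $e^{a'\lambda}$ acts as the identity on $\Ho_0(\fg,S(\fg))=\C[X]$. But it acts as the substitution $X\mapsto X+a'$. Hence $a'=0$.

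The last assertion follows from Proposition~\ref{additive}.
\end{proof}

\begin{corollary}\label{finite}
If $G$ is finite, then $D$ induces an isomorphism of graded algebras
$$
\Bigl(\bigoplus_{g\in G}\Ho^{*-c_g}\bigl(\fg^g,S(\fg^g)\ot\nu_g\bigr)\Bigr)^G\simeq\HH^*\bigl(U(\fg)\#\C[G]\bigr),
$$
and an isomorphism $\Ho_*(P_*)_G\simeq\HH_*\bigl(U(\fg)\#\C[G]\bigr)$ that takes $\bullet$ to the cap product.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{main} with \eqref{invariants}.
\end{proof}

\begin{remark}
By the reflection formula,
$$
\bigl(\Gamma_1(\xi)\,\Gamma_1(-\xi)\bigr)^{-1}=\det\Bigl(\frac{\sinh(\ad\xi/2)}{\ad\xi/2}\Bigr).
$$
So the even part of $\log\Gamma_1^{-1}$ is the logarithm of Duflo's function. It is known that the odd part does not change the map on $S(\fg)^{\fg}$ (see \cite{A-T}). Thus, in degree zero, $D_1$ is the Duflo isomorphism.
\end{remark}

\section{Crossed products with a cocycle}\label{sec cocycle}

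Let $\varphi$ be a $G$-invariant $2$-cocycle of $\fg$ with values in $\C$, and let $\psi$ be a normal $2$-cocycle of $G$ with values in $\C^\times$. Let $\wt\fg=\fg\oplus\C c$ be the central extension defined by $\varphi$, with $G$ fixing $c$, and let
$$
U_\varphi:=U(\wt\fg)/(c-1)
$$
be the corresponding Sridharan algebra. The algebra $E:=U_\varphi\#_\psi\C[G]$ is a Hopf crossed product $\C\#_fH$, where $H=U(\fg)\#\C[G]$. The Hochschild (co)homology of $U_\varphi$ is again computed by the complexes of $\fg$ \cite{Sr}, with the products described in Subsection~\ref{sub lie}.

Define $P^*$, $P_*$ and $D$ as in Section~\ref{sec additive}, with $S(\wt\fg^g)/(c-1)$ in place of $S(\fg^g)$. Multiply both operations of Definition~\ref{def P} by $\psi(g,h)$.

\begin{theorem}\label{cocycle}
With these definitions, Proposition~\ref{additive}, Theorem~\ref{main} and Corollary~\ref{finite} hold for $E=U_\varphi\#_\psi\C[G]$.
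\end{theorem}

\begin{proof}
The cocycle $\psi$ multiplies both sides of each product formula by the same scalar, so we may assume that it is trivial. We repeat the proofs with $W$, $Y$, $u$ and $v$ constructed from $\wt\fg$. The center acts trivially by conjugation. So we can still use the cochains of $\fg$, and apply Lemma~\ref{gauge} to $K=\cG\times\cG$, after projecting $u$ and $v$ to $\cG$. The functions $\lambda$, $\Delta$ and $\Gamma_g$ of $\wt\fg$ are pulled back from those of $\fg$.

By Remark~\ref{central}, translating $\xi$ and $\eta$ by multiples of $c$ changes $u$ and $v$ only by central factors. Hence $\Theta$ and $F_t$ commute with these translations, while $\kappa$, $j_t$ and the functions $A_t^i$ are invariant under them. It follows that all the chain maps and homotopies in the proofs of Lemma~\ref{gauge}, Corollary~\ref{rotation} and Theorem~\ref{main} commute with multiplication by $c$ in each factor. The same is true of the isomorphism
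$$
U(\fg)\ot_{U(\fg^g)}S(\wt\fg^g)\simeq U(\wt\fg)g
$$
in the proof of Proposition~\ref{additive}. Therefore all of them pass to the quotients by $c-1$.
\end{proof}

When $\fg$ is abelian and $\varphi$ is symplectic, $U_\varphi$ is a Weyl algebra and $\Gamma_g=1$. This is the situation of \cite{SA}.

\section{Twisted traces and cyclic homology}

We return to $E=U\#\C[G]$. The space $\Ho_0(U,Ug)=Ug/[U,Ug]$ is dual to the space of $g$-twisted traces on $U$. Theorem~\ref{main} has the following consequence in degree zero, which may be seen as a Harish-Chandra homomorphism for an arbitrary Lie algebra.

\begin{corollary}\label{traces}
Let $g$ be an automorphism of $\fg$ that preserves a Hermitian product. Then $D_g$ induces a bijection
$$
S(\fg^g)/[\fg^g,S(\fg^g)]\to Ug/[U,Ug].
$$
Under it, the central element $D_1(p)$, for $p\in S(\fg)^{\fg}$, acts as multiplication by the restriction of $p$ to $(\fg^*)^g$. In particular, if $p$ vanishes on $(\fg^*)^g$, then every $g$-twisted trace vanishes on the ideal generated by $D_1(p)$.
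\end{corollary}

\begin{proof}
Apply Theorem~\ref{main} to the group generated by $g$, with $\alpha=p$ in the summand of $1$. The map $\pi_g$ is restriction of polynomial functions to $N_g^\perp=(\fg^*)^g$.
\end{proof}

\begin{example}
Let $\fg$ be semisimple and let $g$ be a regular element of a compact maximal torus, so that $\fg^g$ is a Cartan subalgebra. Let $e^{2\pi is_\alpha}$, with $0<s_\alpha<1$, be the eigenvalue of $g$ on the root space of $\alpha$. Pairing opposite roots gives
$$
\Gamma_g(\xi)^{-1}=\prod_{\alpha>0}\frac{\sin\bigl(\pi s_\alpha+\alpha(\xi)/2i\bigr)}{\sin\pi s_\alpha}.
$$
This is the Weyl denominator at $e^\xi g$, divided by its value at $g$. In this case Corollary~\ref{traces} is Harish-Chandra's formula for the radial parts of central elements.
\end{example}

\begin{remark}
For finite $G$, the cyclic homology of $E$ needs only Proposition~\ref{additive}. Let $e_\chi$ run over the primitive idempotents of $\C[\langle g\rangle]$. Each map $x\mapsto xe_\chi$, from $U(\fg^g)$ to $E$, is multiplicative, and so it induces a map of cyclic complexes. On Hochschild homology, the sum of these maps with coefficients $\chi(g)$ is induced by
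$$
x_0\ot x_1\ot\cdots\ot x_r\mapsto x_0g\ot x_1\ot\cdots\ot x_r.
$$
By Proposition~\ref{additive}, \eqref{invariants} and Connes' exact sequence, we get
$$
\HC_*(E)\simeq\bigoplus_{[g]}\HC_*\bigl(U(\fg^g)\bigr)_{Z_G(g)},
$$
where $[g]$ runs over the conjugacy classes of $G$ and $Z_G(g)$ is the centralizer of $g$. The cyclic homology of an enveloping algebra was computed by Kassel \cite{Ka}.
\end{remark}

\appendix

\section{}

In this appendix we prove Theorem~\ref{KV}. We keep the notations of Section~\ref{sec KV}.

Let $\wt\Sigma$ be the universal cover of $\C\setminus\{0,1\}$. Choose a lift of the upper or of the lower half plane, and a point $b$ in it. Let $R_0$, $R_1$ and $R_\infty$ be the lifts of small punctured neighborhoods of $0$, $1$ and $\infty$ that meet this half plane. Let $x$ and $y$ be the generators of the stabilizers of $R_0$ and $R_1$ that add $2\pi i$ to $\log z$ and to $\log(z-1)$, respectively. They freely generate the group of deck transformations. We choose the half plane so that $xy$ generates the stabilizer of $R_\infty$; it then adds $2\pi i$ to $\log z$. These choices, and the branches of the logarithms, are fixed once and for all.

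Let $\rho$ be the homomorphism with $\rho(x)=g$ and $\rho(y)=h$. A holomorphic function or form $f$ on $\wt\Sigma$, with values in $\fg$, is \emph{twisted} if $\gamma^*f=\rho(\gamma)f$ for every deck transformation $\gamma$. On $R_0$, a twisted function has an expansion $\sum f_az^a$, with $a$ real and $f_a\in\fg_{g,a}$. There are similar expansions in powers $(z-1)^a$ on $R_1$, with $f_a\in\fg_{h,a}$, and in powers $z^a$ on $R_\infty$, with $f_a\in\fg_{gh,a}$.

Let $\cE$ be the sheaf on $\mathbb P^1$ of twisted functions whose exponents satisfy $a\ge0$ at $0$ and $1$, and $a<1$ at $\infty$. It is a vector bundle of rank $n$. At $0$ and at $\infty$ it has a frame of functions $z^af$ with $0\le a<1$, and likewise at $1$. The differential $d$ is a logarithmic connection on $\cE$.

\begin{lemma}\label{trivial}
The bundle $\cE$ is trivial.
\end{lemma}

\begin{proof}
Let $\age(g):=\sum_{0\le a<1}a\dim\fg_{g,a}$. The degree of $\cE$ is minus the sum of the traces of the residues of $d$. So
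$$
\deg\cE=\age(gh)-\age(g)-\age(h).
$$
Let $f$ be a global section of $\cE(-\infty)$. Since $\rho$ is unitary, $|f|^2$ is a subharmonic function on $\C\setminus\{0,1\}$. It is bounded near $0$ and $1$, and it tends to $0$ at $\infty$. Hence $f=0$. By Grothendieck's theorem, $\cE$ is a sum of line bundles, and we have just shown that all of them have degree at most $0$. In particular $\age(gh)\le\age(g)+\age(h)$.

This argument applies to every unitary representation. Passing to the dual of $\fg$ replaces $\age(g)$ by $c_g-\age(g)$. Since $c_{gh}=c_g+c_h$, we obtain the opposite inequality. Thus $\deg\cE=0$, and all the summands are trivial.
\end{proof}

Let $V$ be the space of global sections of $\cE$. It contains $\fg^{gh}$ as the subspace of constant functions. For $X\in\fg$, let $f_X\in V$ be the unique section with $f_X(b)=X$. The global sections of $\cE\ot\Omega^1(\log\{0,1,\infty\})$ are the forms
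\begin{equation}\label{forms}
\Bigl(\frac{f}{z}+\frac{f'}{z-1}\Bigr)dz,\qquad\text{with }(f,f')\in V^2 .
\end{equation}
We call such a form \emph{admissible} if $f+f'\in\fg^{gh}$. Equivalently, its quotient by $dz/z$ has only exponents $a\le0$ at $\infty$. An admissible form $\vartheta$ has expansions
$$
\Bigl(\frac{\xi}{2\pi i}+\cdots\Bigr)\frac{dz}{z},\qquad
\Bigl(\frac{\eta}{2\pi i}+\cdots\Bigr)\frac{dz}{z-1}\qquad\text{and}\qquad
\Bigl(\frac{\zeta}{2\pi i}+\cdots\Bigr)\frac{dz}{z}
$$
at $0$, $1$ and $\infty$, where $(\xi,\eta)\in W$, $\zeta\in\fg^{gh}$, and the dots stand for terms that tend to zero. The form $\pi_{gh}\vartheta$ is single valued, and so the residue theorem gives $\zeta=\pi_{gh}(\xi+\eta)$.

\begin{lemma}\label{residues}
The map $\vartheta\mapsto(\xi,\eta)$ is a $\fg^{gh}$-linear bijection from the space of admissible forms onto $W$.
\end{lemma}

\begin{proof}
The map is clearly $\fg^{gh}$-linear, and both spaces have dimension $n+\dim\fg^{gh}$. So it suffices to prove that it is injective.

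In the trivialization given by $V$, the connection $d$ is a Fuchsian system. Its residues $A$ and $B$ at $0$ and $1$, and their sum, have eigenvalues in $[0,1)$. By Lemma~\ref{period}, a form \eqref{forms} is therefore determined by its periods $\int_b^{xb}$ and $\int_b^{yb}$.

Suppose that $\xi=\eta=0$. The form $\pi_g\vartheta$ is invariant under $x$, and so $\pi_g\int_b^{xb}\vartheta=\xi=0$. Similarly $\pi_h\int_b^{yb}\vartheta=0$. By Lemma~\ref{transversal}, the periods of $\vartheta$ are $(g-1)X$ and $(h-1)X$ for some $X$. These are also the periods of $df_X$, and so $\vartheta=df_X$. Since $\vartheta$ is admissible, $f_X$ has no term $z^a$ with $0<a<1$ at $\infty$. A global section of $\cE$ is determined by its value in the fiber at $\infty$, so $f_X$ is constant. Hence $\vartheta=0$.
\end{proof}

Now let $\fm$ be the maximal ideal of a local Artin algebra, let $w=(\xi,\eta)\in\fm\ot W$, and let $\vartheta_w$ be the corresponding admissible form. Consider the equation
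$$
Z^{-1}dZ=\vartheta_w,\qquad\text{where }Z\colon\wt\Sigma\to\exp(\fm\ot\fg).
$$
Any two solutions differ by a constant left factor. Since $\vartheta_w$ is twisted, each solution determines a homomorphism $\rho_Z$ from the deck group to $\cG\rtimes G$, by
$$
Z(\gamma t)\,\rho(\gamma)=\rho_Z(\gamma)\,Z(t).
$$
Let $Z_b$ be the solution with $Z_b(b)=1$.

\begin{lemma}\label{local}
There is a unique solution of the form $Z_0=z^{\xi/2\pi i}e^p$ on $R_0$, where $p$ is twisted and has only positive exponents. It satisfies $\rho_{Z_0}(x)=e^\xi g$. In the same way there are solutions $Z_1$ and $Z_\infty$ with $\rho_{Z_1}(y)=e^\eta h$ and $\rho_{Z_\infty}(xy)=e^\zeta gh$.
\end{lemma}

\begin{proof}
Suppose that $p$ is a solution modulo $\fm^r$. The error is a twisted function with positive exponents, multiplied by $dz/z$. It has a unique primitive with positive exponents, and this gives the unique correction of $p$ modulo $\fm^{r+1}$. The formula for $\rho_{Z_0}(x)$ holds because $g$ fixes $\xi$. The other two cases are the same, with negative exponents at $\infty$.
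\end{proof}

\begin{proof}[Proof of Theorem~\ref{KV}]
Define $u$, $v$ and $\gamma_0$ by
$$
Z_\infty=uZ_0=vZ_1=\gamma_0Z_b .
$$
By uniqueness, they are natural in the Artin algebra, equivariant under $\cG^{gh}$, and equal to $1$ at $w=0$. By Lemma~\ref{local},
$$
\Theta_{u,v}(w)=\bigl(\rho_{Z_\infty}(x),\rho_{Z_\infty}(y)\bigr).
$$
Since $\rho_{Z_\infty}$ is a homomorphism, this proves item (1).

The form $\lambda(\vartheta_w)$ is single valued, and so it equals
$$
\frac{1}{2\pi i}\Bigl(\frac{\lambda(\xi)}{z}+\frac{\lambda(\eta)}{z-1}\Bigr)dz .
$$
Thus, for each of our four solutions, $\log\Delta(Z)=\lambda(\xi)\ell+\lambda(\eta)\ell'$. Here $\ell$ and $\ell'$ are primitives of $dz/2\pi iz$ and $dz/2\pi i(z-1)$ that depend only on the normalization of the solution, and not on $\fg$, $g$ or $h$. Hence
$$
\Delta(u)\doteq\Delta(v)\doteq\Delta(\gamma_0)\doteq1,
$$
which proves item (3).

It remains to prove item (2). Let $\Theta_b(w):=\bigl(\rho_{Z_b}(x),\rho_{Z_b}(y)\bigr)$, so that $\Theta_{u,v}=\gamma_0\Theta_b\gamma_0^{-1}$. Let $\delta_w$ and $\delta_w^b$ be the derivatives of $\Theta_{u,v}$ and $\Theta_b$, as in Section~\ref{sec KV}. Then $\delta_w=(\Ad\gamma_0\oplus\Ad\gamma_0)\circ\delta^b_w\circ\sigma$, where
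$$
\sigma(X,\dot w):=\bigl(\Ad\gamma_0^{-1}(X+\dot\gamma_0\gamma_0^{-1}),\,\dot w\bigr).
$$
Both $\delta_w$ and $\delta_w^b$ vanish on the elements $(X,-[X,w])$ with $X\in\fg^{gh}$, and these form a complement of $N_{gh}\oplus W$. Since $\gamma_0$ is equivariant, $\sigma$ fixes them. As $\det\sigma=\Delta(\gamma_0)^{-1}$, we get
\begin{equation}\label{frame}
\Jac\Theta_{u,v}=\Delta(\gamma_0)\Jac\Theta_b\doteq\Jac\Theta_b .
\end{equation}

Consider the operator $\nabla:=d+\ad\vartheta_w$. The bracket adds exponents. So $\nabla$ is a logarithmic connection on $\cE$, and there are endomorphisms $A$ and $B$ of $V$, depending on $w$, such that
$$
\nabla f=\Bigl(\frac{Af}{z}+\frac{Bf}{z-1}\Bigr)dz\qquad\text{for }f\in V .
$$
Identify $V$ with the fibers of $\cE$ at $0$, $1$ and $\infty$, and use the frames indexed by $0\le a<1$. Then $A$, $B$ and $A+B$ are block triangular, with diagonal blocks
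\begin{equation}\label{blocks}
a+\frac{\ad\xi}{2\pi i}\ \text{ on }\fg_{g,a},\qquad
a+\frac{\ad\eta}{2\pi i}\ \text{ on }\fg_{h,a},\qquad
a+\frac{\ad\zeta}{2\pi i}\ \text{ on }\fg_{gh,a},
\end{equation}
respectively. Moreover, $A+B$ preserves the subspace $\fg^{gh}\subseteq V$, which is its block with $a=0$.

For a form $\theta$ as in \eqref{forms}, let
$$
\Per(\theta):=\Bigl(\int_b^{xb}\Ad(Z_b)\,\theta,\ \int_b^{yb}\Ad(Z_b)\,\theta\Bigr)\in\fg\oplus\fg .
$$
We have $d(\Ad(Z_b)f)=\Ad(Z_b)\nabla f$. So, after identifying $V$ with $\fg$ by evaluation at $b$, this is the period map of Lemma~\ref{period}.

Next we compute $\delta_w^b$. Varying $w$ in the direction $\dot w$ gives $d(\dot Z_bZ_b^{-1})=\Ad(Z_b)\vartheta_{\dot w}$. Since $\rho_{Z_b}(\gamma)=Z_b(\gamma b)\rho(\gamma)$, it follows that $\delta^b_w(0,\dot w)=\Per(\vartheta_{\dot w})$. We also have
$$
\int_b^{\gamma b}\Ad(Z_b)\nabla f_X=\Ad\bigl(\rho_{Z_b}(\gamma)\bigr)X-X .
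$$
Consequently
$$
\delta_w^b(X,\dot w)=\Per\bigl(\vartheta_{\dot w}-\nabla f_X\bigr).
$$
The map $\dot w\mapsto\vartheta_{\dot w}$ is a fixed isomorphism onto the admissible forms. The quotient of $V^2$ by the admissible forms is $V/\fg^{gh}$, and the class of $\nabla f_X$ in it is $(A+B)f_X$. Finally, $X\mapsto f_X$ is a fixed isomorphism from $N_{gh}$ onto $V/\fg^{gh}$. Therefore
$$
\Jac\Theta_b\doteq\det(\Per)\cdot\det\nolimits_{V/\fg^{gh}}(A+B).
$$
By \eqref{blocks}, $\tr A-\lambda(\xi)/2\pi i$ and $\tr B-\lambda(\eta)/2\pi i$ are constant. So Lemma~\ref{period} gives
$$
\Jac\Theta_b\doteq\frac{\det_{V/\fg^{gh}}(A+B)}{\det\Gamma(1-A)\,\det\Gamma(1-B)\,\det\Gamma(1+A+B)} .
$$
Using \eqref{blocks} again, together with $\Gamma(1+t)=t\,\Gamma(t)$ on the blocks of $A+B$ with $a>0$, we obtain
$$
\Jac\Theta_b\doteq\bigl(\Gamma_{g^{-1}}(-\xi)\,\Gamma_{h^{-1}}(-\eta)\,\Gamma_{gh}(\zeta)\bigr)^{-1}.
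$$
Item (2) follows from this, \eqref{frame} and Lemma~\ref{Jac0}.
\end{proof}

\begin{remark}\label{central}
Let $c\in\fg$ be central and fixed by $g$ and $h$. Adding multiples of $c$ to $\xi$ and $\eta$ adds to $\vartheta_w$ the product of $c$ with a scalar form. This multiplies $Z_0$, $Z_1$ and $Z_\infty$ by central functions. So $u$ and $v$ change only by central factors.
\end{remark}

\section{}

In this appendix we evaluate the period determinant used above. Formulas of this type are classical (see \cite{V}, \cite{L-S} and \cite{T}), and the proof by a recurrence is the usual one. We include it because we need an exact identity of entire functions. The notations $\wt\Sigma$, $b$, $x$ and $y$ are those of Appendix~A.

\begin{lemma}\label{period}
Let $A$ and $B$ be endomorphisms of a vector space $V$ of dimension $n$. Let $M\colon\wt\Sigma\to\operatorname{GL}(V)$ be the solution of
$$
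dM=M\Bigl(\frac{A}{z}+\frac{B}{z-1}\Bigr)dz,\qquad M(b)=1 .
$$
Let $\Per\colon V^2\to V^2$ send $(f,f')$ to the integrals of $M\bigl(\frac fz+\frac{f'}{z-1}\bigr)dz$ from $b$ to $xb$ and from $b$ to $yb$. Then
$$
\det\Per=\frac{(2\pi i)^{2n}\,e^{\pi i\tr(A+B)}\,b^{-\tr A}\,(1-b)^{-\tr B}}{\det\Gamma(1-A)\,\det\Gamma(1-B)\,\det\Gamma(1+A+B)} .
$$
\end{lemma}

\begin{proof}
Both sides are entire functions of $(A,B)$. So we may assume that $A$ and $B$ are close to $\frac12\operatorname{id}$. Then $M$ tends to zero at $0$ and $1$, and the integrals
$$
Q_{ij}:=\int_i^bM\,\frac{dz}{z-j}\qquad(i,j\in\{0,1\}),
$$
taken in the chosen half plane, converge.

The monodromies $M(xb)$ and $M(yb)$ are conjugate to $e^{2\pi iA}$ and $e^{2\pi iB}$. Deforming the paths of integration towards the punctures, we get
$$
\int_b^{xb}=\bigl(M(xb)-1\bigr)\int_0^b\qquad\text{and}\qquad\int_b^{yb}=\bigl(M(yb)-1\bigr)\int_1^b .
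$$
Hence
$$
\det\Per=\det(e^{2\pi iA}-1)\,\det(e^{2\pi iB}-1)\,\det\begin{pmatrix}Q_{00}&Q_{01}\\Q_{10}&Q_{11}\end{pmatrix}.
$$
Integrating $dM$ gives $Q_{i0}A+Q_{i1}B=1$. By a column operation, the last determinant is therefore
$$
\frac{\det(Q_{11}-Q_{01})}{\det A}=\frac{\det I_0}{\det A},\qquad\text{where }\ I_m:=\int_0^1z^mM\,\frac{dz}{1-z}.
$$

Integrating $d(z^mM)$ over $(0,1)$ gives
$$
I_{m-1}(m+A)=I_m(m+A+B)\qquad\text{for }m\ge1 .
$$
Near $1$ we have $M=C(1-z)^B\bigl(1+O(1-z)\bigr)$, and Liouville's formula gives $\det C=b^{-\tr A}(1-b)^{-\tr B}$. By Euler's beta integral,
$$
I_m=C\,m^{-B}\bigl(\Gamma(B)+o(1)\bigr)\qquad\text{as }m\to\infty .
$$
Consequently, by Gauss's product formula,
$$
\det I_0=\lim_{m\to\infty}\det I_m\prod_{r=1}^m\frac{\det(r+A+B)}{\det(r+A)}
=\det C\,\frac{\det\Gamma(B)\,\det\Gamma(1+A)}{\det\Gamma(1+A+B)} .
$$
The lemma follows, because $(e^{2\pi it}-1)\Gamma(t)=2\pi i\,e^{\pi it}/\Gamma(1-t)$.
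\end{proof}

Since this is an identity of entire functions, it remains true for endomorphisms with entries in a local Artin algebra, as required in Appendix~A.

\end{document}
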